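\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Elliptic travelling waves of BBM-like equations\\ beyond the single-valued case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the travelling waves of the BBM-like equations $B(m,n)$, for all real $m,n>1$ with $m\neq n$, some power of which is an algebraic function of a Weierstrass function. The elliptic cases found by Kuru are exactly those in which this power can be taken single-valued. Up to scaling, there are no two-valued waves and exactly seven three-valued ones, which we give explicitly. For every $N\ge2$, each equation has only finitely many $N$-valued waves. Nevertheless, for $B(3,2)$ and $B(4,2)$ such waves occur for a dense set of integration constants.
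\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinearly dispersive version $B(m,n)$ of the Benjamin-Bona-Mahony (BBM) equation \cite{bbm},
\begin{equation}\label{B}
u_t+u_x+a\,(u^m)_x-(u^n)_{xxt}=0,\qquad a\neq0,\quad m,n>1,\quad m\neq n .
\end{equation}
Its travelling waves obey the same ordinary differential equation (ODE) as those of the Rosenau-Hyman equation $K(m,n)$ \cite{rh},
\begin{equation}\label{K}
u_t+(u^m)_x+(u^n)_{xxx}=0,
\end{equation}
so our results apply to both.

Kuru \cite{kuru} factorized this ODE and listed exponents and integration constants for which a power of the wave is an elliptic function. Further exact solutions were given by Li and Liu \cite{ll} for $B(3,2)$ and $B(4,2)$, and by Wu, Rui and Hong \cite{wrh} for $K(m,n)$, partly in implicit or parametric form. Anco and Gandarias \cite{ag1,ag2} found compactons that are powers of Jacobi functions or of rational expressions in them. Hyman \cite{hyman} showed that the cosine-power ansatz requires $m=n$. Halburd \cite{halburd} determined when the two-term equation $(u')^2=u^{-r}(u^s-1)$ has finitely-valued solutions. The first integral for (\ref{B}), however, has up to four terms.

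Our aim is to remove the requirement that a power of the wave be single-valued. We call a non-constant wave \emph{elliptic} if some nonzero real power of it is algebraic over a field of non-degenerate elliptic functions of the wave variable. Its \emph{degree} $N$ is the least number of branches of such a power in the complex plane. Waves that differ by scaling and translation have the same \emph{shape}. We will prove the following.
\begin{itemize}
\item The elliptic cases of \cite{kuru} are all the waves of degree one. There is no other elliptic wave unless $m/n$ is a rational number greater than one (Theorem \ref{t1}).
\item Over all $(m,n)$, there is no shape of degree two and there are exactly seven of degree three (Theorem \ref{t2}).
\item For each $(m,n)$ and each $N\geq2$ there are only finitely many shapes of degree $N$ (Theorem \ref{t3}).
\item Seven of the equations have elliptic waves of arbitrarily large degree. For $B(3,2)$ and $B(4,2)$ their integration constants are dense in the plane (Theorem \ref{t4}).
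\end{itemize}

The branch points need not be real, and many of these waves are smooth, positive and periodic. To our knowledge, waves of degree $N>1$ have not been obtained before for (\ref{B}) or (\ref{K}). We rely on the classical theory of reduction of abelian integrals, and the two cubic substitutions that we use go back to Hermite and Goursat \cite{goursat,bel}. Deducing density from an open period map is a known idea in Hodge theory \cite{cp}.

Section 2 gives a criterion for elliptic solutions of a class of first order ODE's, and section 3 applies it to $B(m,n)$. The waves of degree at most three are found in section 4. Sections 5 and 6 prove finiteness and density, and section 7 contains the conclusions.

\section{Elliptic solutions of first order ODE's}

Let $L$ be a Laurent polynomial with lowest exponent $-p$ and highest exponent $r$, and consider
\begin{equation}\label{L}
\Big(\frac1v\frac{dv}{d\xi}\Big)^2=L(v).
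\end{equation}
Its non-constant solutions are obtained by inverting $\xi=\int\omega$, where
\[
\omega=\frac{dv}{v\sqrt{L(v)}}
\]
is a differential on the compact Riemann surface $X$ of $\sqrt L$. This differential is holomorphic exactly when $p,r>0$ and the zeros of $L$ in $\CC^*$ are simple. In that case it can vanish only over $v=0$ and $v=\infty$. Its order over $0$ is $p/2-1$ for even $p$ and $p-1$ for odd $p$, and the same holds over $\infty$ with $r$ in place of $p$.

Suppose that $v$ is algebraic over the elliptic functions with lattice $\Lambda'$. Then $v$, $v'$ and these functions generate the function field of a compact surface $\tilde X$ which covers both $X$ and $\CC/\Lambda'$. On $\tilde X$ the pull-backs of $\omega$ and $d\xi$ agree. Hence $\omega$ is holomorphic, and its periods multiplied by $\deg(\tilde X\to X)$ lie in $\Lambda'$. The periods of a nonzero holomorphic differential span $\CC$ over $\RR$, so they form a lattice $\Lambda$.

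Conversely, if $\omega$ is holomorphic with period lattice $\Lambda$, then
\begin{equation}\label{f}
f=\int\omega:\ X\longrightarrow\CC/\Lambda
\end{equation}
is a finite covering, and $v$ is algebraic over the elliptic functions for $\Lambda$.

Put $N=\deg f$. Since $\Lambda$ is the full group of periods, the pull-back of $f$ to the $\xi$-plane is connected, and $v$ has exactly $N$ branches. If two branches are proportional, with ratio $c$, then $L(cv)=L(v)$. When the exponents of $L$ have greatest common divisor one, this forces $c=1$, so no power of $v$ has fewer than $N$ branches. Finally, $N=1$ means that $X$ has genus one, that is, $\omega$ has no zeros. We have obtained the following criterion.

\begin{lemma}\label{l1}
Let the exponents of $L$ have greatest common divisor one. The non-constant solutions of (\ref{L}) are elliptic if and only if $\omega$ is holomorphic and its periods form a lattice. Their degree is $\deg f$. For holomorphic $\omega$, they are elliptic of degree one if and only if $p,r\le2$.
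\end{lemma}

We take the base point of (\ref{f}) at a zero of $L$. Then $f$ is odd under $\sqrt L\to-\sqrt L$, so $\wp\circ f$ is a rational function $R(v)$ of degree $N$. It satisfies
\begin{equation}\label{R}
v^2L(v)\,R'(v)^2=Q(R(v)),
\end{equation}
with $Q(Z)=4Z^3-g_2Z-g_3$. A M\"obius transformation of $R$ replaces $Q$ by another cubic or quartic with simple roots. Conversely, a non-constant rational solution of (\ref{R}), for any such $Q$, maps $X$ onto the curve $Y^2=Q(Z)$ and pulls $dZ/Y$ back to $\omega$. Then $v$ is elliptic and $N$ divides $\deg R$. If $Q(Z_0)=0$, the Weierstrass formula \cite{ww} gives
\begin{equation}\label{W}
R(v)=Z_0+\frac{Q'(Z_0)/4}{\wp(\xi-\xi_0;g_2,g_3)-Q''(Z_0)/24},
\end{equation}
where $g_2,g_3$ are the invariants of $Q$.

Suppose now that $L$ has just two terms, with exponents $-q<0<r$, not necessarily coprime. The rotation of $v$ by $2\pi/(q+r)$ lifts to $X$ and multiplies $\omega$ by $\exp(i\pi q/(q+r))$. A rotation through an angle in $(0,\pi)$ can preserve a lattice only if the angle is $\pi/3$, $\pi/2$ or $2\pi/3$. This proves the next fact, which also follows from \cite{halburd}.

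\begin{lemma}\label{l2}
If $L$ has two terms, with exponents $-q<0<r$, and the periods of $\omega$ are discrete, then $r/q\in\{\frac12,1,2\}$.
\end{lemma}

\section{Reduction of the BBM-like equations}

For $u=\phi(\xi)$, $\xi=hx+wt$, $hw\ne0$, one integration of (\ref{B}) gives, in the notation of \cite{kuru},
\begin{equation}\label{ode}
(\phi^n)''=A\phi+B\phi^m-D,\qquad A=\frac{h+w}{h^2w},\quad B=\frac a{hw}.
\end{equation}
For (\ref{K}) the constants are $A=-w/h^3$ and $B=-1/h^2$. Factorization leads to the first integral
\begin{equation}\label{first}
\Big(\frac{\phi'}\phi\Big)^2=c_1\phi^{-2n}+c_2\phi^{-n}+c_3\phi^{1-n}+c_4\phi^{m-n},
\end{equation}
\[
c_1=\frac C{n^2},\qquad c_2=-\frac{2D}{n^2},\qquad c_3=\frac{2A}{n(n+1)},\qquad c_4=\frac{2B}{n(m+n)}\neq0,
\]
where $C$ is a second integration constant. We regard a wave as a non-constant analytic germ, with a fixed determination of $\log\phi$, together with its analytic continuations. Until section 6 the constants may be complex. The waves $\phi(\xi)$ and $\lambda\phi(\mu\xi+\xi_0)$, with $\lambda,\mu\in\CC^*$, have the same shape.

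Let $\psi=\phi^\sigma$ be algebraic over a field of elliptic functions. Then so is $\psi'$, and therefore the right side of (\ref{first}) is an algebraic function of $\psi$. Its monodromy around $\psi=0$ is finite, so every exponent that actually occurs in (\ref{first}) is a rational multiple of $\sigma$. Let $\rho>0$ generate the additive group spanned by these exponents. Then $v=\phi^\rho$ is algebraic over the same field. It satisfies (\ref{L}), where $L$ is $\rho^2$ times the right side of (\ref{first}), and the exponents of $L$ have greatest common divisor one. Thus Lemma \ref{l1} applies, and a shape is a class of $L$ under $L(v)\to\mu^2L(\lambda v)$.

The differential $\omega$ can be holomorphic only if $m>n$. In that case \emph{$L$ has exactly one positive exponent and no constant term}.

For degree one, all the exponents must lie in $\{\pm1,\pm2\}$. So there is either one negative exponent, or two in the ratio $2:1$. Since $2n/(n-1)>2$, the possibilities are the following, where the constants not set to zero are nonzero:
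\begin{itemize}
\item $C=D=0$, with $m=\frac{3n-1}2,\ 2n-1,\ 3n-2$;
\item $A=C=0$, with $m=\frac{3n}2,\ 2n,\ 3n$;
\item $A=D=0$, with $m=2n,\ 3n,\ 5n$;
\item $A=0$, with $m=2n,\ 3n$;
\item $C=0$, with $n=2$ and $m=3,\ 4$.
\end{itemize}
These are the cases of \cite{kuru}, apart from the degenerate ones $m=(n+1)/2$ and $m=n/2$. By Lemma \ref{l2}, an elliptic wave for which $L$ has two terms is of degree one. If $L$ has more terms, then $c_1$ or $c_2$ is nonzero, so $m/n$ is rational. We have proved:

\begin{theorem}\label{t1}
A wave is elliptic of degree one if and only if it belongs to the list above and $L$ has only simple zeros. For $m<n$ there are no elliptic waves. For an elliptic wave of degree $N>1$, the ratio $m/n$ is rational and $L$ has three or four terms.
\end{theorem}

\section{Travelling wave solutions of degree two and three}

\subsection{Relevant properties of the function $R$}

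Let $N\in\{2,3\}$, and normalize first $R(\infty)=\infty$. Since $L$ has one positive exponent and no constant term,
\[
\xi-\xi_0={\rm const}\cdot v^{-r/2}\big(1+O(v^{-r-1})\big),\qquad v\to\infty .
\]
At a pole, a solution of $(Z')^2=Q(Z)$ has, up to an affine change, the form $\xi^{-2}+O(\xi^2)$ if $\deg Q=3$, and $\xi^{-1}+O(\xi)$ if $\deg Q=4$. Accordingly we may assume
\[
R=v^j+O(v^{-1}),\quad r=j,\qquad\text{or}\qquad R=v^j+O(v^{-j}),\quad r=2j.
\]
If $R=v^j$, then (\ref{R}) makes $L$ a function of $v^j$, so $j=1$ and $N=1$. Hence $R-v^j$ is a nonzero rational function of degree $N-j$. Its zero at infinity gives $r\le N-1$ in the first case and $r=2j\le N$ in the second. In both cases $r\le2$, and therefore $p\ge3$.

We now put $z=1/v$ and regard $R$ as a function of $z$. Then
\begin{equation}\label{P}
(z')^2=P(z),\qquad P(z)\,R'(z)^2=Q(R(z)),
\end{equation}
where $P(z)=z^2L(1/z)$ is a polynomial of degree $d=p+2\ge5$. By section 3 it has these properties:
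\begin{itemize}
\item[(a)] it has no term $z^2$, and exactly one of the terms $z^0$, $z^1$;
\item[(b)] it has three or four terms, and if it has four, the two highest exponents are $p+2$ and $p/2+2$;
\item[(c)] it is not even.
\end{itemize}

We renormalize $R$ so that $z=\infty$ is a pole, and let $j$ now denote its order. Equation (\ref{P}) gives $p=j(\deg Q-2)$, so $(j,d)$ is $(3,5)$, $(3,8)$ or $(2,6)$. Because $P$ is a polynomial, (\ref{P}) also shows that every finite zero of $R'$ is simple and is mapped by $R$ to a root of $Q$.

Let $\eta=z+s$ be the variable in which $P$ has no term of degree $d-1$. We are free to rescale $z$ and to take $P$ monic. If $s\neq0$, then $P$ contains $z^{d-1}$, and by (b) it has three terms. Up to a polynomial of degree at most one, it is then equal to
\begin{equation}\label{shift}
(\eta-s)^{d-1}\big(\eta+(d-1)s\big)=\eta^d-\tbinom d2s^2\eta^{d-2}+2\tbinom d3s^3\eta^{d-3}-3\tbinom d4s^4\eta^{d-4}+\cdots
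\end{equation}
By (a), exactly one of $P$, $P'$ vanishes at $\eta=s$.

\subsection{The case $j=3$}

Here $R$ is a cubic polynomial with distinct critical points, and we may take $R=4\eta^3-3\eta$. Its critical values $\pm1$ are roots of $Q$, and $R^2-1=(\eta^2-1)(4\eta^2-1)^2$. Thus $P$ is $\eta^2-1$ times a linear or quadratic polynomial in $R$.
\begin{itemize}
\item $d=8$. We have $P=\eta^8-\frac52\eta^6+\beta\eta^5+\frac{33}{16}\eta^4+\cdots$ for some $\beta$. If $s=0$, this violates (b). If $s\ne0$, then (\ref{shift}) requires $28s^2=\frac52$ and $-210s^4=\frac{33}{16}$, which are incompatible.

\item $d=5$. We have $P=(\eta^2-1)(\eta^3-\frac34\eta+\beta)$. If $s\neq0$, then (\ref{shift}) gives $s^2=\frac7{40}$ and $\beta=\frac72s$. At $\eta=s$ we find $P=s(s^2-1)(s^2+\frac{11}4)$ and $P'=\frac34+15s^4$, and neither vanishes. So $s=0$, and (a) gives $\beta=0$.
\end{itemize}

\subsection{The case $j=2$}

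If $N=2$, then $R$ is a quadratic polynomial and $P$ is even in $\eta$. This contradicts (c) if $s=0$, and (\ref{shift}) if $s\neq0$.

If $N=3$, then after affine changes
\[
R=\eta^2+\frac\gamma{\eta-b},\qquad\gamma\neq0 .
\]
The three finite critical values are distinct, since a fibre of a cubic map cannot contain two critical points. They are the roots of the discriminant of $(\eta^2-Z)(\eta-b)+\gamma$, which is
\[
\Delta(Z)=4Z(Z-b^2)^2-36b\gamma Z+4b^3\gamma-27\gamma^2 .
\]
Therefore $Q=(Z+\beta)\Delta(Z)$ for some $\beta$. The identity $\Delta(R)=(\eta-b)[(\eta-b)(\eta+b)^2+4\gamma]\,(R')^2$ gives
\begin{align}
P={}&\big[(\eta^2+\beta)(\eta-b)+\gamma\big]\big[(\eta-b)(\eta+b)^2+4\gamma\big]\nonumber\\
={}&\eta^6+(\beta-2b^2)\eta^4+5\gamma\eta^3+b(b^3-2\beta b-3\gamma)\eta^2\nonumber\\
&+\gamma(4\beta-b^2)\eta+(\gamma-\beta b)(4\gamma-b^3).\label{sextic}
\end{align}
There is no term $\eta^5$, so $\eta$ is indeed the variable introduced above.
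\begin{itemize}
\item $s\ne0$. We scale to $s=1$. Comparison with (\ref{shift}) gives $\beta=2b^2-15$, $\gamma=8$ and
\[
(b-3)(b^3+3b^2-b+5)=0 .
\]
At $\eta=1$ we have $P=2(b-3)^2(b^2+2b-1)(b^2+4b+11)$ and $P'=56(b^2-9)$. Both vanish for $b=3$. Neither vanishes at a root of the cubic factor, which is irreducible over $\QQ$. So this case does not occur.

\item $s=0$, $b=0$. Property (a) gives $\beta=0$, and we scale to $\gamma=1$.

\item $s=0$, $b\neq0$. We scale to $b=1$. Property (a) gives $2\beta+3\gamma=1$, together with one of $\gamma=\beta$, $4\gamma=1$, $4\beta=1$. Hence $(\beta,\gamma)$ is $(\frac15,\frac15)$, $(\frac18,\frac14)$ or $(\frac14,\frac16)$.
\end{itemize}
In the four surviving cases $\gamma\ne0,\frac8{27}b^3$, so the critical points of $R$, and hence the roots of $\Delta$, are distinct. The values of $\Delta(-\beta)$ are $-27$, $\frac1{125}$, $-\frac{25}{128}$ and $-\frac7{48}$. Thus $Q$ has simple roots.

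\subsection{The solutions}

We have found five polynomials $P$. For each of them $N$ divides $3$ and $p\geq3$, so $N=3$. It remains to match their exponents with (\ref{first}). A polynomial with four terms determines $(m,n)$. Each of the two with three terms arises twice, once with $D=0$ and once with $C=0$. The two polynomials for $B(3,2)$ are not related by scaling, since their values of $c_1c_3^2/c_2^3$ differ.

\begin{theorem}\label{t2}
No equation $B(m,n)$ has an elliptic wave of degree two. There are exactly seven shapes of degree three. They satisfy $(z')^2=P(z)$ and are obtained by equating $R(z)$ to the right side of (\ref{W}), with the following data:
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
$(m,n)$&$z$&$P(z)$&$R(z)$&$Q(Z)$\\ \hline
$(3,2)$&$\phi^{-1}$&$z^6-\frac95z^4+z^3-\frac1{25}z$&$z^2+\frac1{5(z-1)}$&$(Z+\frac15)(4Z^3-8Z^2-\frac{16}5Z-\frac7{25})$\\
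$(3,2)$&$\phi^{-1}$&$z^6-\frac{15}8z^4+\frac54z^3-\frac18z$&$z^2+\frac1{4(z-1)}$&$(Z+\frac18)(4Z^3-8Z^2-5Z-\frac{11}{16})$\\
$(4,2)$&$\phi^{-1}$&$z^6-\frac74z^4+\frac56z^3+\frac1{36}$&$z^2+\frac1{6(z-1)}$&$(Z+\frac14)(4Z^3-8Z^2-2Z-\frac1{12})$\\
$(4,2)$&$\phi^{-1}$&$z^6+5z^3+4$&$z^2+1/z$&$Z(4Z^3-27)$\\
$(2,\frac43)$&$\phi^{-1/3}$&$z^6+5z^3+4$&$z^2+1/z$&$Z(4Z^3-27)$\\
$(5,3)$&$\phi^{-2}$&$4z^5-7z^3+3z$&$4z^3-3z$&$9Z(Z^2-1)$\\
$(2,\frac32)$&$\phi^{-1/2}$&$4z^5-7z^3+3z$&$4z^3-3z$&$9Z(Z^2-1)$
\end{tabular}
\end{center}
\end{theorem}

Let us write out two of them for $a=1$. The first row has $A=3$, $B=-\frac15$, $C=4$, $D=\frac{18}5$. With $Z_0=-\frac15$, it gives the solution of $B(3,2)$
\begin{equation}\label{ex1}
\frac{u^2(1-u)}{u^2-5u+5}=\wp\Big(\frac{\sqrt5}{40}\,(x-16t);\,400,-1360\Big)-4 .
\end{equation}
Here $P=z(z^2-z+\frac15)(z^3+z^2-z-\frac15)$ is positive between the roots of its quadratic factor. So one analytic branch of (\ref{ex1}) is a smooth periodic wave oscillating between $(5-\sqrt5)/2$ and $(5+\sqrt5)/2$.

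In the sixth row we multiply $P$ and $Q$ by $-\frac29$, which gives $A=\frac73$, $B=C=-2$, $D=0$. The equation $(Z')^2=2Z(1-Z^2)$ is solved by ${\rm cn}^2$ with modulus $1/\sqrt2$. Solving $4z^3-3z=Z$, we get a smooth positive periodic solution of $B(5,3)$:
\begin{equation}\label{ex2}
u(x,t)=\left[\cos\left(\frac13\arccos{\rm cn}^2\Big(\sqrt{\tfrac3{13}}\,\big(x-\tfrac{13}6t\big),\tfrac1{\sqrt2}\Big)\right)\right]^{-1/2}.
\end{equation}

\section{Travelling wave solutions of higher degree}

We fix $(m,n)$, an integer $N\ge2$, and the set of nonzero coefficients in (\ref{first}). By section 3 we may assume that $L$ has three or four terms and that its exponents do not all lie in $[-2,2]$. Suppose that there are infinitely many elliptic shapes of degree at most $N$. We will let them degenerate and reach a contradiction.

\subsection{Relevant properties of the periods}

Normalize the two extreme coefficients of $L$ to one. Each shape corresponds to finitely many values of the remaining coefficients. The values for which (\ref{R}) has a non-constant solution of degree at most $N$, with $g_2^3\ne27g_3^2$, form a constructible set by Chevalley's theorem. Being infinite, this set contains an algebraic curve with finitely many points removed. A branch of the curve at infinity gives a family $L_\tau$, $0<|\tau|\ll1$, of elliptic cases of degree at most $N$. Its coefficients are meromorphic at $\tau=0$, and at least one has a pole.

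Consider the Newton polygon, that is, the lower convex hull of the points $(e,\nu)$, where $\nu$ is the order in $\tau$ of the coefficient of $v^e$. It has at least two edges. If an edge $E$ lies on the line $\nu=\kappa-\chi e$, the substitution $v=\tau^\chi V$ gives
\[
L_\tau=\tau^\kappa\big(L_E(V)+o(1)\big),\qquad \omega=\tau^{-\kappa/2}\big(\omega_E+o(1)\big).
\]
Here $L_E$ collects the terms on $E$, and $\omega_E=dV/(V\sqrt{L_E})$. We replace $\tau$ by a power to make all these exponents integers. Only the last edge meets $e=0$, so by convexity it has strictly the largest $\kappa$. We rescale $\xi$ so that $\kappa=0$ on the last edge and $\kappa<0$ on the others.

In the variable $V$ of the last edge, $\int\omega$ converges near a generic point to a conformal map. Hence, for small $\tau$, it maps an open subset of $X$ onto a disc of fixed radius $\delta>0$. A nonzero period of modulus less than $\delta/N$ would then produce $N+1$ points in one fibre of $f$. So all nonzero periods have modulus at least $\delta/N$. This has two consequences.
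\begin{itemize}
\item[(I)] A period which tends to zero vanishes for all small $\tau$. This applies to every period of size $O(|\tau|^{-\kappa/2})$, where $\kappa$ belongs to the first edge.
\item[(II)] If the last edge carries just two terms, with exponents $-q$ and $r$, then $r/q\in\{\frac12,1,2\}$. Indeed, the periods of $\omega_E$ are limits of periods of $\omega$, so they are discrete and Lemma \ref{l2} applies.
\end{itemize}

Suppose that the first edge carries just two terms. Up to a constant factor, we can then write
\begin{equation}\label{end}
L=V^{-p}\Big(1-V^k+\sum_i\eps_iV^{k_i}\Big),\qquad k_i>k,\quad 0\neq\eps_i\to0 .
\end{equation}
Let $V_0(\eps)$ be the zero near $1$. For the differential of (\ref{end}), put
\[
I(\eps)=2\int_0^{V_0}\omega=2V_0^{p/2}\int_0^1 y^{p/2-1}\Big[1-y^k-\sum_i\eps_iV_0^{k_i}(y^k-y^{k_i})\Big]^{-1/2}dy .
\]
This function is holomorphic near $\eps=0$, because $(y^k-y^{k_i})/(1-y^k)$ is bounded on $(0,1)$. Since $\partial V_0/\partial\eps_i=1/k$ at $\eps=0$, and $y^k>y^{k_i}$, we have
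\begin{equation}\label{pos}
I(0)>0,\qquad\frac{\partial I}{\partial\eps_i}(0)>0 .
\end{equation}

Let $\theta^{2k}=1$. The rotation $V^{1/2}\to\theta V^{1/2}$ shows that
\begin{equation}\label{per}
\theta^pI(\theta^{2k_1}\eps_1,\dots)-I(\eps_1,\dots)
\end{equation}
is twice the integral of $\omega$ from $V_0$, through $V=0$, to the zero near $\theta^2$. Both ends are branch points, so (\ref{per}) is a period, and by (I) it vanishes. Letting $\tau\to0$ we get $\theta^p=1$. Therefore
\begin{equation}\label{inv}
2k\mid p,\qquad I(\zeta^{k_1}\eps_1,\dots)=I(\eps_1,\dots)\quad\text{whenever }\zeta^k=1 .
\end{equation}

\subsection{The case of three terms}

Let the exponents be $-p<-q<0<r$. There are two edges, and (\ref{end}) holds with $k=p-q$ and $k_1=p+r$. By (\ref{pos}), $I$ is injective near $0$, so (\ref{inv}) gives $k\mid p+r$. Thus $k$ divides $p$, $q$ and $r$. It follows that $k=1$, that $p$ is even and that $q=p-1$ is odd. By (II), $r=q$ or $r=2q$.

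Now we use the last edge. After the inversion $V\to1/V$, the polynomial becomes a multiple of $V^{-r}(1-V^{r+q}+\eps V^{r+p})$, which is again of the form (\ref{end}). Let $\tilde I$ be the corresponding integral. For $\theta^q=1$, the period (\ref{per}) is $\tilde I(\theta^2\eps)-\tilde I(\eps)$. It tends to zero, so it vanishes by (I), and hence $\theta^2=1$. Since $q$ is odd, $q=1$. Then $p=2$ and $r\le2$, contrary to our assumption.

\subsection{The case of four terms}

Put $(l,k,M)=(1,n,m)/\rho$. These are integers with greatest common divisor one, and $0<l<k<M$. The exponents of $v^{2k}L$ are $0$, $k$, $k+l$, $k+M$. There are two possibilities.
\begin{itemize}
\item The first edge ends at the third term.

Then $\omega_E=V^{k-1}dV/\sqrt G$, where $G=\alpha_1+\alpha_2V^k+\alpha_3V^{k+l}$ and $\alpha_1\alpha_3\neq0$. By (I), the integrals of $\omega_E$ over all closed loops vanish. The nonzero roots of $G'$ are simple, so $G$ has at most double roots. A double root would give a nonzero residue. Hence $G$ has simple roots, and $\omega_E$ has a meromorphic primitive with no poles at finite $V$. Taking its odd part, we get $\omega_E=d(F\sqrt G)$ with $F$ a nonzero polynomial. Thus $F'G+\frac12FG'=V^{k-1}$. This is impossible, since the left side has degree $\deg F+k+l-1$.

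\item The first edge ends at the second term.

Then (\ref{end}) holds with $k_1=k+l$ and $k_2=k+M$. Write $I=\sum I_{ij}\eps_1^i\eps_2^j$. Averaging (\ref{inv}) against $\zeta^{-c}$ gives
\begin{equation}\label{fourier}
\sum_{il+jM\equiv c\ ({\rm mod}\,k)}I_{ij}\,\eps_1^i\eps_2^j=0\qquad\text{for all }c\not\equiv0\pmod k .
\end{equation}
Recall that $I_{10}I_{01}\ne0$ and $l\not\equiv0$. If $M\equiv0$, the sum for $c=l$ is $\eps_1(I_{10}+o(1))\ne0$. If $M\not\equiv0,l$, the sums for $c=l$ and $c=M$ show that both $\eps_1$ and $\eps_2$ are $O(|\eps|^2)$, which is absurd.

Hence $M\equiv l\pmod k$, and (\ref{fourier}) with $c=l$ shows that $\eps_1$ and $\eps_2$ have the same positive order in $\tau$. The third point therefore lies strictly above the Newton polygon. By (II), $M/k\in\{\frac32,2,3\}$. Together with $M\equiv l$, this forces $(l,k,M)=(1,2,3)$.
\end{itemize}

Only $B(3,2)$ is left. In the variable of the last edge we may write
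\[
\omega=\frac{V\,dV}{\sqrt{\delta_1+V^2+\delta_2V^3+V^5}},\qquad\delta_1,\delta_2\to0 .
\]
Let $\tau\to0$ along a ray. Two branch points $V_\pm$ tend to $0$, with $V_-/V_+\to-1$. Three others, $V_1,V_2,V_3$, tend to the roots of $1+V^3$, and the sixth is $\infty$. Choose disjoint chains of arcs $V_1V_2V_3$ and $V_-V_+\infty$. The cycles over the four arcs form a symplectic basis. Let $\pi_1,\dots,\pi_4$ be their periods, in this order.

The periods $\pi_1,\pi_2$ tend to a basis of the lattice $\Lambda_0$ of $\omega_0=dV/\sqrt{1+V^3}$, and $\pi_3\to0$. We let the last arc leave $V_+$ radially. Its part in $|V|\le\epsilon$ then contributes $O(\epsilon)$, uniformly in $\tau$, so $\pi_4\to2\int_0^\infty\omega_0$. The point $(0,1)$ is a flex of $Y^2=1+V^3$, so three times this limit lies in $\Lambda_0$. By (I), for small $\tau$,
\[
\pi_3=0,\qquad3\pi_4\in\Lambda_1:=\ZZ\pi_1+\ZZ\pi_2 .
\]
By Riemann's bilinear relation, the area $\frac i2\int_X\omega\wedge\bar\omega$ equals the covolume of $\Lambda_1$. It also equals $\deg f$ times the covolume of $\Lambda$. Hence $\deg f=[\Lambda:\Lambda_1]\le3$. Theorem \ref{t2} allows only two such shapes, whereas the normalized coefficients of $L_\tau$ are unbounded. This last contradiction proves:

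\begin{theorem}\label{t3}
For all real $m,n>1$ with $m\neq n$, and every $N\ge2$, the equation $B(m,n)$ has only finitely many shapes of elliptic waves of degree $N$. In particular, all but countably many elliptic shapes belong to the list of section 3.
\end{theorem}

\section{Density of the elliptic energy levels}

From now on the constants are real, and $A,B\ne0$ are fixed. For (\ref{B}), the condition $A\ne0$ excludes only the speed $-w/h=1$. The constant $C$ is twice the energy of the Hamiltonian associated with (\ref{ode}) in \cite{kuru}. We ask which pairs $(C,D)$ give elliptic waves.

\subsection{The case $n=2$, $m=3,4$}

Here $v=\phi$ and
\[
\omega=\frac{v\,dv}{\sqrt G},\qquad G=c_1+c_2v^2+c_3v^3+c_4v^{m+2}.
\]
For the moment we let all four coefficients vary. Let $U\subset\CC^4$ be the set where $G$ has simple roots and $c_1c_3c_4(c_3^2-4c_1c_4)\ne0$. Over $U$ the surface $X$ has genus two. The periods of $\omega$ define a holomorphic map $\Pi$ from the universal cover of $U$ to $H^1(X,\CC)\cong\CC^4$.

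\emph{The rank of $\Pi$.} A variation $\dot G$ lies in the kernel of $d\Pi$ exactly when $-\frac12v\dot G\,G^{-3/2}dv$ is exact. The odd primitive has at most simple poles at the finite branch points and no other poles. So it is $H/\sqrt G$, where $H=\sum h_iv^i$ has degree at most $(m+2)/2$, and
\[
2H'G-HG'=-v\dot G .
\]
The coefficients of $v^0$ and $v^2$ give $h_1=0$ and $2h_3c_1=h_0c_3$. For $m=3$ we have $h_3=0$. For $m=4$ the coefficient of $v^5$ gives $h_3c_3=2h_0c_4$. In both cases $H=h_2v^2$, which corresponds to rescaling $v$. Thus the image $T_c$ of $d\Pi$ is a hyperplane at every point.

\emph{The monodromy.} Take $c_4=1$, $c_2\neq0$ and $c_3\ne0$ small. The critical values of $G-c_1$ are $0$ and
\[
\tfrac m{m+2}\,c_2v^2+c_3v^3+O(c_3^2),\qquad v^m=-\tfrac{2c_2}{m+2},
\]
and they are distinct. So $G-c_1$ is a morsification of $v^{m+2}$. Varying $c_1$ then gives the same monodromy group as the family of all monic polynomials of degree $m+2$ with simple roots \cite{agv}. By A'Campo's theorem \cite{ac}, this group has finite index in $Sp(4,\ZZ)$. Removing hypersurfaces from the base does not change the monodromy group, so the monodromy over $U$ is Zariski dense in $Sp(4,\CC)$.

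Consider the linear space of all $J\in\mathfrak{sp}(4,\CC)$ such that $J\Pi(c)\in T_c$ identically. It is stable under conjugation by the monodromy group, so it is an ideal. It is not the whole algebra, since $\mathfrak{sp}(4,\CC)\,\Pi(c)=\CC^4$. As the algebra is simple, this space is zero. Therefore, for any $J\ne0$, the condition $J\Pi(c)\in T_c$ defines a proper analytic subset.

\emph{The real points.} Let $c^0\in U$ be real. Complex conjugation reverses the orientation of $X$, so it induces an involution $J$ of $H^1(X,\QQ)$ which changes the sign of the intersection form. Hence $J\in\mathfrak{sp}(4,\CC)$, and $J={\rm diag}(1,1,-1,-1)$ in a rational basis. In this basis, for real $c$ near $c^0$,
\[
\Pi(c)=\big(\Pi_+(c),\,i\,\Pi_-(c)\big),\qquad\Pi_\pm(c)\in\RR^2 .
\]
A proper analytic subset contains no open subset of $\RR^4$. So there are real $c$ arbitrarily close to $c^0$ with $J\Pi(c)\notin T_c$. At such a point, and at $s=0$, the real map
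\[
(c,s)\longmapsto\big(e^s\,\Pi_+(c),\ e^{-s}\,\Pi_-(c)\big)\in\RR^4
\]
has rank four. It therefore takes values in $\QQ^4$ at points arbitrarily nearby. At these points all the periods lie in $\QQ e^{-s}+i\,\QQ e^{s}$. They form a finitely generated group, hence a lattice, and the wave is elliptic by Lemma \ref{l1}.

Thus the elliptic coefficients are dense in $\RR^4$. A real scaling close to the identity brings nearby values of $(c_3,c_4)$ back to the prescribed ones. So the elliptic pairs $(C,D)$ are dense in $\RR^2$ for our fixed $A$ and $B$.

\subsection{The cases $C=0$, $m=2$ and $D=0$, $m=n+2$}

Take $n=\frac43,\frac32,\frac53$ in the first case, and $n=2,3,5$ in the second. Then
\[
L=v^{-p}(\gamma_0+\gamma_1v^k+\gamma_2v^{2k}),\qquad(p,k)=(4,3),\ (3,2),\ (5,3),
\]
respectively. The coefficients $\gamma_1,\gamma_2$ are fixed and nonzero, and $\gamma_0$ is proportional to the free integration constant. With $y$ proportional to $v^k$, and up to a constant factor,
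\[
\omega=\frac{y^{\alpha-1}\,dy}{\sqrt{(1-y)(1-y/\lambda)}},\qquad\alpha=\frac p{2k}\in\Big\{\frac23,\frac34,\frac56\Big\},\qquad\lambda+2+\frac1\lambda=\frac{\gamma_1^2}{\gamma_0\gamma_2}.
\]
Apart from two values, the real $\gamma_0$ correspond to three arcs: $-1<\lambda<0$, $0<\lambda<1$, and the upper unit semicircle.

The field $\mathbb K=\QQ(e^{2\pi i\alpha})$ is imaginary quadratic, and the branches of $\omega$ differ by factors in $\mathbb K$. Put
\[
T_1=\int_0^1\omega,\qquad T_\lambda=\int_0^\lambda\omega=\lambda^\alpha\int_0^1\frac{y^{\alpha-1}\,dy}{\sqrt{(1-y)(1-\lambda y)}} .
\]
These integrals are taken along segments for ${\rm Im}\,\lambda>0$, and are continued analytically to the two real arcs. The last integrand has positive real part, so $T_\lambda\ne0$. Every cycle on $X$ can be deformed into a chain of lifts of the two paths. Hence the periods lie in $\mathbb KT_1+\mathbb KT_\lambda$, and they form a lattice whenever $T_1/T_\lambda\in\mathbb K$.

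The ratio $T_1/T_\lambda$ is analytic. It is not constant, since its modulus grows like $|\lambda|^{1/2-\alpha}$ as $\lambda\to0^-$. On the three arcs it takes its values, respectively, in
\[
(1+e^{-2\pi i\alpha})\,\RR,\qquad1+i\,\RR,\qquad\text{the unit circle}.
\]
The points of $\mathbb K$ are dense in each of these curves. So every subarc contains a value of $\lambda$ that gives an elliptic wave.

In both subsections $p\ge3$, so these waves have degree at least three by Lemma \ref{l1} and Theorem \ref{t2}. For fixed $A$ and $B$, each shape gives only finitely many pairs $(C,D)$. Using Theorem \ref{t3}, we conclude:

\begin{theorem}\label{t4}
Fix real $A,B\neq0$. The real integration constants that give elliptic waves of degree $N\geq3$ form a countable dense subset of
\begin{itemize}
\item the whole $(C,D)$-plane, for $B(3,2)$ and $B(4,2)$;
\item the line $D=0$, for $B(4,2)$, $B(5,3)$ and $B(7,5)$;
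\item the line $C=0$, for $B(2,\frac43)$, $B(2,\frac32)$ and $B(2,\frac53)$.
\end{itemize}
In each case the degrees are unbounded on every nonempty open subset.
\end{theorem}

A smooth positive periodic wave oscillates between two simple zeros of the right side of (\ref{first}), and these zeros persist under perturbation. Thus every such wave of $B(3,2)$ or $B(4,2)$, with speed different from one, is a locally uniform limit of smooth positive periodic elliptic waves of the same speed.

\section{Conclusions}

We have extended the Weierstrass solutions of the $B(m,n)$ and $K(m,n)$ equations from powers of elliptic functions to powers of algebraic functions of them. The list obtained by factorization in \cite{kuru} is complete in degrees one and two, and it contains every elliptic family whose shape varies continuously. It does not contain all the elliptic waves. There are exactly seven more shapes in degree three, and seven equations have infinitely many more. For $B(3,2)$ and $B(4,2)$ with $A\ne0$, the solutions of \cite{kuru} lie on the line $C=0$, while the new ones are dense in the plane of integration constants. None of the new waves can be reached by an ansatz that is a power of a rational expression in Jacobi or Weierstrass functions with a common lattice.

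We have not listed the shapes of each degree $N\geq4$. In particular, it remains open whether equations other than those of Theorem \ref{t4} have any elliptic waves of degree greater than one. By Theorems \ref{t1}--\ref{t3}, such waves would require a rational $m/n>1$ and $N\ge4$, and there could be only finitely many shapes in each degree.

\begin{thebibliography}{99}
\bibitem{bbm} T.B. Benjamin, J.L. Bona and J.J. Mahony, Phil. Trans. R. Soc. London A 272 (1972) 47.
\bibitem{rh} P. Rosenau and J.M. Hyman, Phys. Rev. Lett. 70 (1993) 564.
\bibitem{kuru} \c S. Kuru, Travelling wave solutions of BBM-like equations by means of factorization, arXiv:0811.0706; see also J. Phys. A 42 (2009) 375203.
\bibitem{ll} S. Li and Z. Liu, The traveling wave solutions and their bifurcations for the BBM-like $B(m,n)$ equations, J. Appl. Math. 2013, 490341.
\bibitem{wrh} X. Wu, W. Rui and X. Hong, Exact traveling wave solutions of explicit type, implicit type, and parametric type for $K(m,n)$ equation, J. Appl. Math. 2012, 236875.
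\bibitem{ag1} S.C. Anco and M.L. Gandarias, Nonlinearly dispersive KP equations with new compacton solutions, arXiv:2103.15251.
\bibitem{ag2} S.C. Anco and M.L. Gandarias, Weak compactons of nonlinearly dispersive KdV and KP equations, arXiv:2401.00938.
\bibitem{hyman} J.M. Hyman, What remains when integrability fails? Mathematical structure in the $K(m,m)$ compacton equations, arXiv:2610.17489.
\bibitem{halburd} R. Halburd, Global branching of solutions to ODEs and integrability, arXiv:2502.15103.
\bibitem{goursat} E. Goursat, Sur la r\'eduction des int\'egrales hyperelliptiques, Bull. Soc. Math. France 13 (1885) 143.
\bibitem{bel} V.M. Buchstaber, V.Z. Enolski and D.V. Leykin, Multi-dimensional sigma-functions, arXiv:1208.0990, Chapter 6.
\bibitem{cp} E. Colombo and G.P. Pirola, Some density results for curves with non-simple Jacobians, Math. Ann. 288 (1990) 161.
\bibitem{ww} E.T. Whittaker and G.N. Watson, A Course of Modern Analysis, Cambridge University Press, 1927, \S20.6.
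\bibitem{agv} V.I. Arnold, S.M. Gusein-Zade and A.N. Varchenko, Singularities of Differentiable Maps, Vol. II, Birkh\"auser, 1988, \S\S2--3.
\bibitem{ac} N. A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. 54 (1979) 318.
\end{thebibliography}

\end{document}
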